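\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

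\title[Bordism and localization of $\eta$-invariants]
{Bordism and the localization formula for $\eta$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liu--Ma localization formula for the
equivariant $\eta$-invariant of a circle action. A multiple of the manifold
is equivariantly bordant, with no new stabilizers, to a manifold without
fixed points, and the formula follows from the index theorems of
Atiyah--Patodi--Singer and Donnelly. The proof does not use differential
$K$-theory, the embedding formula or infinitesimal $\eta$-invariants.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{s0}

By a theorem of Atiyah and Segal \cite{AS68}, the equivariant index of a Dirac
operator is a sum of indices on the components of the fixed point set, each
twisted by the inverse of $\lambda_{-1}(N^*)=\sum_j(-1)^j\Lambda^jN^*$, where
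$N$ is the normal bundle. On a manifold with boundary, the index formulas of
Atiyah--Patodi--Singer \cite{APS1} and Donnelly \cite{Don78} contain a further
term, the $\eta$-invariant of the boundary. This term is not local and it
varies with the metric. Liu and Ma \cite{LM20} discovered that for circle
actions it localizes nevertheless, up to a rational function with integral
coefficients. The purpose of this paper is to give a simple proof of their
theorem.

Let $Y$ be a closed odd dimensional manifold with an $S^1$-action and an
equivariant spin$^c$ structure with determinant line bundle $L$. Let $E$ be an
equivariant complex vector bundle on $Y$. Fix an invariant Riemannian metric,
and invariant Hermitian metrics and connections on $L$ and $E$. These data
define the reduced $\eta$-invariant $\bar\eta_g(Y,E)$ for $g\in S^1$. Write
$F_\alpha$ for the components of $F=Y^{S^1}$ and $N_\alpha$ for their normal
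bundles, and consider the finite set
\begin{align}\label{eq:A}
A=A(Y)=\{g\in S^1: Y^g\neq Y^{S^1}\}.
\end{align}
For $\mN\in\N$, Liu and Ma define a truncated inverse
$\lambda_{-1}(N_\alpha^*)^{-1}_{\mN}$. It is a finite combination of Hermitian
bundles with connection whose coefficients are rational functions of $g$; we
recall it in Section \ref{s13}.

\begin{thm}[See Theorem \ref{thm:precise}]\label{thm:main}
Assume that
\begin{align}\label{eq:bound}
2\mN>\dim F_\alpha\quad\text{for every $\alpha$ with $N_\alpha\neq0$}.
\end{align}
Then there are $p,q\in\Z[x]$ such that for all $g\in S^1\setminus A$ we have
$q(g)\neq0$ and
\begin{align}\label{eq:main}
\bar\eta_g(Y,E)-\sum_\alpha
\bar\eta_g\big(F_\alpha,\lambda_{-1}(N_\alpha^*)^{-1}_{\mN}\otimes E\big)
=\frac{p(g)}{q(g)}.
\end{align}
\end{thm}

This is the main result of \cite[Theorem 0.5]{LM20}, where it is proved for
$\mN$ larger than a constant $\mN_0$. That hypothesis implies
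\eqref{eq:bound}, see Remark \ref{rem:N0}. We allow $F=\emptyset$, so
\cite[Theorem 0.6]{LM20} is included.

The proof in \cite{LM20} has three stages. First, $\lambda_{-1}(N^*)$ is
inverted in a localized differential $K$-ring, by means of a
pre-$\lambda$-ring structure and a nilpotence theorem for its
$\gamma$-filtration. Next, Liu's equivariant version \cite{Liu19} of the
Bismut--Zhang embedding formula \cite{BZ93} gives \eqref{eq:main} for one $g$
at a time, with $p$ and $q$ depending on $g$. Finally, this dependence is
removed with the comparison formula of \cite{LM22}, which extends work of
Goette \cite{Go00}. The recent generalization to $\eta$-forms and torus
actions \cite{LM26} also rests on differential $K$-theory and on these two
analytic results.

None of these stages is needed here. Apart from standard facts on smooth
group actions and spin$^c$ structures, we use two classical results: the index
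theorem of \cite{APS1,Don78}, and Thom's computation of non-equivariant
rational bordism.

Our starting point is a formal computation in the introduction of
\cite{LM20}. Supposing that $Y$ bounds an equivariant manifold $X$, Liu and Ma
compare Donnelly's formula on $X$ with the Atiyah--Patodi--Singer formula on
$X^{S^1}$. They name two obstacles to a proof along these lines: they know of
no theorem that provides $X$, even for a multiple of $Y$, and the computation
leads to an infinite series of unclear meaning. We get around both as follows.
\begin{enumerate}
\item It suffices that the fixed point set bound, which is a non-equivariant
question. Since $F$ is odd dimensional, some multiple $kF$ bounds together
with all its bundles. This gives a bordism $X$ from $kY$ to a manifold $Y'$
without fixed points, and $A(X)=A(Y)$.
\item The Chern character form of the finite sum
$\lambda_{-1}(N^*)^{-1}_{\mN}$ is exactly the inverse of the denominator in
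Donnelly's formula. Hence the integrals in the two index formulas are equal.
\item On $Y'$, a Koszul isomorphism shows that the $\eta$-invariant becomes a
character after multiplication by a polynomial $\prod_j(1-g^{n_j})$.
\end{enumerate}
No choice in these steps depends on $g$, so we never have to study the
regularity of $g\mapsto\bar\eta_g$.

The tools have a long history. The construction in (1) is the one behind the
exact sequences of Conner--Floyd \cite{CF64}. For circle actions, and for
bordism proofs of fixed point and rigidity theorems for genera, see
Hattori--Taniguchi \cite{HT72} and Wiemeler \cite{Wi20}. It is also classical
to study $\eta$-invariants modulo $\Q$ by letting a multiple of the manifold
bound, compare \cite{APS2,CS85}. Step (3) combines an explicit form of the
localization argument of \cite{AS68,Se68} with the rigidity of $\bar\eta_g$
modulo characters when $g$ has no fixed point, a known consequence of
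\cite{Don78} (see \cite{Go12}). In a related spirit, Feng--Xu--Zhang
\cite{FXZ09} proved the non-equivariant embedding formula without the analytic
localization technique. We do not reprove the structural results of
\cite{LM20} on differential $K$-theory, and we do not treat the families of
\cite{LM26}.

Section \ref{s1} recalls the index theorem and carries out (2).
Section \ref{s2} carries out (1). Section \ref{s3} contains (3), the proof of
Theorem \ref{thm:main}, and an example.

\medskip
\noindent\textbf{Notation}: We write $kM$ for the disjoint union of $k$ copies
of $M$, and $\mu_n\subset S^1$ for the group of $n$-th roots of unity.
Characters of finite dimensional virtual representations of $S^1$ are
identified with elements of $\Z[x,x^{-1}]$. For a finite set $A\subset S^1$,
put
\begin{align}\label{eq:RA}
\mR_A=\Z\big[x,\,x^{-1},\,(1-x^n)^{-1}: n\geq1,\ \mu_n\subset A\big]
\subset\Q(x).
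\end{align}
Each element of $\mR_A$ is a quotient of integral polynomials whose
denominator has no zero on $S^1\setminus A$. We regard it as a function on
that set.

\section{Equivariant $\eta$-invariants}\label{s1}

In Section \ref{s11} we describe the structures induced on a fixed point set.
In Section \ref{s12} we state the index theorem. In Section \ref{s13} we
recall the truncated inverse and compute its Chern character form.

\subsection{Circle actions and fixed point data}\label{s11}

We refer to \cite{Br72} for smooth actions and to \cite[Appendix D]{LaMi89}
for spin$^c$ structures. Let $M$ be a compact $S^1$-equivariant spin$^c$
manifold of dimension $n$, possibly with boundary, with spinor bundle $\mS_M$
and determinant line bundle $L$. Let $E$ be an equivariant complex vector
bundle on $M$. By \emph{geometric data} we mean an invariant Riemannian metric
together with invariant Hermitian metrics and connections on $L$ and $E$, all
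of product form on an equivariant collar of $\partial M$. Geometric data on
$\partial M$ extend to $M$, by a partition of unity and averaging.

For an oriented orthonormal frame, the operator
$i^{\lceil n/2\rceil}c(e_1)\cdots c(e_n)$ is the grading of $\mS_M$ if $n$ is
even, and the identity if $n$ is odd. The boundary receives its orientation
and spin$^c$ structure from $TM|_{\partial M}=\R\nu\oplus T\partial M$, where
$\nu$ is the outward normal. For even $n$ this gives
$\mS_{\partial M}=\mS_M^+|_{\partial M}$, with $e$ acting by $c(\nu)c(e)$.

The set $A(M)$, defined as in \eqref{eq:A}, is the union of the finite
stabilizers of points of $M$. It is finite, since only finitely many
stabilizers occur on a compact manifold.

Let $B$ be a component of $M^{S^1}$, with normal bundle $N$. There are
orthogonal parallel splittings into complex bundles
\begin{align}\label{eq:weights}
N=\bigoplus_{v>0}N_v,\qquad E|_B=\bigoplus_{u\in\Z}E_u,
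\end{align}
where $g$ acts by $g^v$ on $N_v$ and by $g^u$ on $E_u$. If $\xi\in N_v$ is
small and nonzero, then $\exp\xi$ has stabilizer $\mu_v$. Therefore
\begin{align}\label{eq:mu}
N_v\neq0\quad\Longrightarrow\quad\mu_v\subset A(M).
\end{align}

We give $B$ the orientation and the equivariant spin$^c$ structure whose
product with those of the complex bundle $N$ are the given ones on
$TM|_B=TB\oplus N$. Its spinor bundle and its determinant line bundle satisfy
\begin{align}\label{eq:spinor}
\mS_M|_B=\mS_B\otimes\Lambda^\bullet(\overline N{}^*),\qquad
L_B=L|_B\otimes(\det N)^{-1}.
\end{align}
All these bundles carry the induced metrics and connections. Since $S^1$ acts
trivially on $TB$, it acts on $\mS_B$ by a scalar character $g^w$ with
$w\in\Z$. We call the family of integers
\[
\big(w,\ (\rank N_v)_v,\ (\rank E_u)_u\big)
\]
the \emph{type} of $B$.

These constructions commute with restriction to the boundary, because
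$TM|_{\partial B}=\R\nu\oplus T\partial B\oplus N$ and the collar is
equivariant. Thus the data on $B$ are of product form near $\partial B$, and
they restrict to the data that $\partial M$ induces on
$\partial B\subset(\partial M)^{S^1}$.

\subsection{The index theorem}\label{s12}

Let $Y$ be closed and odd dimensional, and let $D$ be the Dirac operator on
$\mS_Y\otimes E$. Set
\begin{align}\label{eq:eta}
\bar\eta_g(Y,E)=\int_0^\infty\tr\big[gDe^{-tD^2}\big]\frac{dt}{2\sqrt{\pi t}}
+\frac12\tr|_{\Ker D}[g],\qquad \bar\eta=\bar\eta_1.
\end{align}
The integral converges \cite{BF86,Zh90}, and \eqref{eq:eta} agrees with the
definition by analytic continuation used in \cite{APS1,Don78}. The invariant
is additive under direct sums and disjoint unions. Let $U$ be a finite
dimensional unitary representation, viewed as a bundle with trivial
connection, and let $-Y$ denote $Y$ with the opposite orientation, whose Dirac
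operator is $-D$. Directly from \eqref{eq:eta},
\begin{align}\label{eq:rules}
\begin{split}
\bar\eta_g(Y,U\otimes E)&=\tr|_U[g]\;\bar\eta_g(Y,E),\\
\bar\eta_g(-Y,E)&=-\bar\eta_g(Y,E)+\tr|_{\Ker D}[g].
\end{split}
\end{align}

For a bundle $V$ with curvature $R^V$, put $\Omega^V=\frac{i}{2\pi}R^V$ and
$\ch(V)=\tr[\exp\Omega^V]$. For a spin$^c$ manifold $B$ with determinant line
bundle $L_B$, put $\td(B)=\widehat{\mathrm A}(TB)\exp(\Omega^{L_B}/2)$,
computed with the Levi-Civita connection. These symbols always denote
differential forms.

Let $X$ be a compact even dimensional equivariant spin$^c$ manifold with an
equivariant bundle $E$ and geometric data. With the Atiyah--Patodi--Singer
boundary condition, the Dirac operator on $\mS_X^+\otimes E$ is Fredholm and
commutes with $S^1$. Its index is a finite dimensional virtual representation.
We write $\ind_g(X,E)$ for its character and $\ind(X,E)\in\Z$ for its
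dimension.

\begin{thm}[Atiyah--Patodi--Singer, Donnelly]\label{thm:index}
We have
\begin{align}\label{eq:APS}
\ind(X,E)+\bar\eta(\partial X,E)=\int_X\td(X)\ch(E).
\end{align}
For $g\in S^1\setminus A(X)$, we have
\begin{align}\label{eq:Don}
\ind_g(X,E)+\bar\eta_g(\partial X,E)
=\sum_B\int_B\td(B)\,\omega_g,
\end{align}
where $B$ runs over the components of $X^{S^1}$ and, on each of them,
\begin{align}\label{eq:omega}
\omega_g=\frac{g^w\sum_ug^u\ch(E_u)}
{\prod_v\det\big(1-g^{-v}\exp\Omega^{N_v^*}\big)}.
\end{align}
\end{thm}

For \eqref{eq:APS}, which involves no group action, see
\cite[Theorem 3.10 and \S4]{APS1}. Formula \eqref{eq:Don} is
\cite[Theorem 1.2]{Don78} in the case $X^g=X^{S^1}$. Its integrand is that of
the local equivariant index theorem \cite[Chapter 6]{BGV}, written by means of
\eqref{eq:spinor}.

\subsection{The contribution of the fixed point set}\label{s13}

Let $V$ be a Hermitian bundle of rank $r$ with Hermitian connection. Define
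$P_j(V)$ by the identity of formal power series in $s$
\begin{align}\label{eq:P}
\sum_{j\geq0}P_j(V)\,s^j
=\Big(\sum_{l=0}^r\Lambda^lV\,s^l(1-s)^{r-l}\Big)^{-1}.
\end{align}
The sum in parentheses has constant term $1$. So $P_j(V)$ is a universal
polynomial in $\Lambda^1V,\dots,\Lambda^rV$ with integral coefficients. We
read its monomials as tensor products with the induced metrics and
connections.

Let $B\subset M^{S^1}$ be as in Section \ref{s11}, and let $g\notin A(M)$. The
truncated inverse of \cite[\S2.4]{LM20}, where $P_j$ is written
$P_{j,+}-P_{j,-}$, is
\begin{align}\label{eq:trunc}
\lambda_{-1}(N^*)^{-1}_{\mN}=\bigotimes_{v:\,N_v\neq0}
\Big((1-g^{-v})^{-\rank N_v}\sum_{j=0}^{\mN}(1-g^v)^{-j}P_j(N_v^*)\Big).
\end{align}
Here the action on $N_v^*$ is forgotten, since the coefficients record it. We
record the actions on $\mS_B$ and $E$ in the same way, and multiply out:
\begin{align}\label{eq:expand}
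g^w\,\lambda_{-1}(N^*)^{-1}_{\mN}\otimes\sum_ug^uE_u=\sum_lc_l(g)\,V_l.
\end{align}
The sum on the right is finite. Each $V_l$ is a tensor product of one $E_u$
with exterior powers of the $N_v^*$, and $c_l\in\mR_{A(M)}$ by \eqref{eq:mu}.
Both $c_l$ and the rule for forming $V_l$ depend only on $\mN$ and on the type
of $B$.

\begin{defn}[{\cite[\S3.3]{LM20}}]\label{def:contribution}
For $M=Y$ and $B=F_\alpha$, the contribution of $F_\alpha$ is the function on
$S^1\setminus A$ given by
\begin{align}\label{eq:contribution}
C_{\alpha,\mN}(g)
=\bar\eta_g\big(F_\alpha,\lambda_{-1}(N_\alpha^*)^{-1}_{\mN}\otimes E\big)
:=\sum_lc_l(g)\,\bar\eta(F_\alpha,V_l).
\end{align}
\end{defn}

We need only one property of \eqref{eq:trunc}. For large $\mN$ it is deduced
in \cite[\S2.4]{LM20} from the corresponding identity in differential
$K$-theory. It can be checked directly by counting degrees.

\begin{lemma}\label{lem:ch}
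If $\dim B\leq2\mN$, or if $N=0$, then for all $g\notin A(M)$,
\begin{align}\label{eq:ch}
\sum_lc_l(g)\ch(V_l)=\omega_g\quad\text{as forms on $B$.}
\end{align}
\end{lemma}

\begin{proof}
The case $N=0$ is clear. Otherwise let $V=N_v^*\neq0$, $r=\rank V$ and
$\Omega=\Omega^V$. The Chern character form is additive and multiplicative,
and $\sum_l\ch(\Lambda^lV)z^l=\det(1+ze^\Omega)$. So \eqref{eq:P} gives
\begin{align}\label{eq:det}
\det\big(1+s(e^\Omega-1)\big)\cdot\sum_{j\geq0}\ch(P_j(V))\,s^j=1.
\end{align}
The entries of $e^\Omega-1$ are sums of forms of degree at least $2$. Hence
the coefficient of $s^j$ in the determinant contains only degrees $\geq2j$,
and the same is true for the inverse series. It follows that $\ch(P_j(V))=0$
for $j>\mN$. Thus \eqref{eq:det} is an identity of polynomials in $s$, and we
may put $s=(1-g^v)^{-1}$. For this value,
$1+s(e^\Omega-1)=(1-g^{-v}e^\Omega)/(1-g^{-v})$, so that
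\[
(1-g^{-v})^{-r}\sum_{j=0}^{\mN}(1-g^v)^{-j}\ch(P_j(V))
=\det\big(1-g^{-v}e^\Omega\big)^{-1}.
\]
Take the product over $v$ and multiply by $g^w\sum_ug^u\ch(E_u)$.
\end{proof}

\section{Bordism}\label{s2}

In Section \ref{s21} we recall why a multiple of the fixed point set bounds.
In Section \ref{s22} we use this to remove the fixed points from a multiple of
$Y$. Both statements are topological: metrics and connections will be chosen
afterwards.

\subsection{Rational spin$^c$ bordism}\label{s21}

\begin{lemma}\label{lem:Thom}
Let $B$ be a closed spin$^c$ manifold of odd dimension $m$, with complex
vector bundles $V_1,\dots,V_d$ of ranks $r_1,\dots,r_d$. Then for some
$k\geq1$ there is a compact spin$^c$ manifold $Z$ with $\partial Z=kB$, over
which each $V_j$ extends as a bundle of rank $r_j$.
\end{lemma}

\begin{proof}
The classifying maps define a class in $\Omega_m^{\mathrm{Spin}^c}(K)$, where
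$K=\prod_jBU(r_j)$. Thom's theorem \cite{Th54}, in the form given in
\cite{St68}, states that
\[
\Omega_m^{\mathrm{Spin}^c}(K)\otimes\Q\simeq
H_m(B\mathrm{Spin}^c\times K;\Q).
\]
The rational cohomology of $B\mathrm{Spin}^c\times K$ is a polynomial ring on
Pontryagin and Chern classes, so it vanishes in odd degrees. Our class
therefore has finite order $k$, which is the assertion.
\end{proof}

\subsection{Removing the fixed points}\label{s22}

Let $Y$ and $E$ be as in the introduction.

\begin{prop}\label{prop:bordism}
There are an integer $k\geq1$, a compact $S^1$-equivariant spin$^c$ manifold
$X$ and an equivariant complex vector bundle $\mE$ on $X$ with the following
properties.
\begin{enumerate}
\item[(a)] $\partial X=kY\sqcup Y'$ as equivariant spin$^c$ manifolds, $\mE$
restricts to $E$ on each copy of $Y$, and $(Y')^{S^1}=\emptyset$.
\item[(b)] $X^{S^1}=\bigsqcup_\alpha Z_\alpha$, where
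$\partial Z_\alpha=kF_\alpha$ and every component of $Z_\alpha$ has the same
type as $F_\alpha$.
\item[(c)] $A(X)=A(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: filling the fixed point set.}
Apply Lemma \ref{lem:Thom} to each $F_\alpha$, with the spin$^c$ structure
\eqref{eq:spinor} and the nonzero bundles $N_v$, $E_u$ of \eqref{eq:weights}.
After passing to a common multiple $k$, we have spin$^c$ manifolds $Z_\alpha$
with $\partial Z_\alpha=kF_\alpha$, carrying extensions $N_v^Z$ and $E_u^Z$.
Let $g\in S^1$ act trivially on $Z=\bigsqcup_\alpha Z_\alpha$, by $g^v$ on
$N_v^Z$, by $g^u$ on $E_u^Z$, and by $g^{w_\alpha}$ on $\mS_{Z_\alpha}$, where
$w_\alpha$ is the weight of $\mS_{F_\alpha}$.

Let $\pi:W_1\to Z$ be the total space of $N^Z=\bigoplus_vN_v^Z$. An invariant
connection identifies $TW_1$ with $\pi^*(TZ\oplus N^Z)$. As $N^Z$ is complex,
this makes $W_1$ an equivariant spin$^c$ manifold of dimension $\dim Y+1$. It
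carries the equivariant bundle $\pi^*\bigoplus_uE_u^Z$.

\emph{Step 2: gluing.}
Let $W_0=kY\times[0,1)$, with the pull-back of $E$ and with the product
spin$^c$ structure for which $\partial W_0=kY$. Let $N$ be the total space of
the normal bundle of $F$ in $Y$, and put $O=kN\times[0,1)$. An invariant
tubular neighbourhood of $F$ identifies $O$ with an open subset of $W_0$. A
collar $kF\times[0,1)\subset Z$, over which we identify all structures with
their pull-backs from $kF$, identifies $O$ with an open subset of $W_1$. Set
\begin{align}\label{eq:W}
W=W_0\cup_OW_1.
\end{align}
The coordinate $t\in[0,1)$ on $W_0$, extended by $1$ to $W_1\setminus O$, is
continuous on $W$. It separates each point of $W_0\setminus O$ from each point
of $W_1\setminus O$. Hence $W$ is Hausdorff, and it is a smooth
$S^1$-manifold with boundary $kY$.

The two pieces induce on $O$ two orientations, two equivariant spin$^c$
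structures and two equivariant bundles. By \eqref{eq:weights},
\eqref{eq:spinor} and Step 1, these agree along $kF\times\{0\}$. In particular
the orientations agree on $O$. Every equivariant vector bundle on $O$ is
isomorphic to the pull-back of its restriction to $kF\times\{0\}$: use
parallel transport for an invariant connection along the paths
$\tau\mapsto(\tau\xi,\tau t)$, $(\xi,t)\in O$. Thus the two bundles are
equivariantly isomorphic on $O$. The two spin$^c$ structures, realized for a
common invariant metric, differ by the equivariant line bundle
$\Hom_{\mathrm{Cl}}(\mS_{W_0},\mS_{W_1})$ of Clifford linear maps. This line
bundle is equivariantly trivial on $kF\times\{0\}$, hence on $O$, so the
spin$^c$ structures are equivariantly isomorphic as well. Gluing by these
isomorphisms gives an equivariant spin$^c$ structure and an equivariant bundle
$\mE$ on $W$.

The fixed point set of $W$ is the zero section $Z$. Every point of $W$ has the
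same stabilizer as some point of $Y$. This is clear on $W_0$. It holds on
$W_1$ because each fibre of $N^Z$ is isomorphic, as a representation, to a
fibre of $N$, and $N$ embeds equivariantly in $Y$.

\emph{Step 3: cutting off.}
The set $\partial W\cup Z$ is compact and invariant. Choose a smooth invariant
function $f:W\to[0,1]$ with compact support which equals $1$ near this set,
and a regular value $c\in(0,1)$ of $f$. Then $X=f^{-1}([c,1])$ and
$Y'=f^{-1}(c)$ satisfy (a), (b) and (c).
\end{proof}

\section{The localization formula}\label{s3}

We treat actions without fixed points in Section \ref{s31}. The precise form
of the main result is stated in Section \ref{s32} and proved in
Section \ref{s33}.

\subsection{Actions without fixed points}\label{s31}

\begin{prop}\label{prop:free}
If $Y^{S^1}=\emptyset$, then the function $g\mapsto\bar\eta_g(Y,E)$ on
$S^1\setminus A(Y)$ belongs to $\mR_{A(Y)}$.
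\end{prop}

\begin{proof}
We may assume $Y\neq\emptyset$. Let $y\in Y$ have stabilizer $\mu_n$. The
function $hy\mapsto h^n$ is well defined on the orbit of $y$. Extend it to a
smooth function $f_0:Y\to\C$, and put $f(z)=\int_{S^1}h^{-n}f_0(hz)\,dh$,
where $dh$ is the normalized Haar measure. Then $f(hz)=h^nf(z)$ and $f(y)=1$.
By compactness, finitely many such functions $f_1,\dots,f_d$ have no common
zero. Their weights $n_j$ satisfy $\mu_{n_j}\subset A(Y)$. They define an
equivariant map
\[
\sigma=(f_1,\dots,f_d):Y\to U\setminus\{0\},
\]
where $U=\C^d$ is the representation with weights $n_1,\dots,n_d$.

The odd operator $b=(\sigma\wedge)+(\sigma\wedge)^*$ on
$Y\times\Lambda^\bullet U$ is equivariant, and $b^2=|\sigma|^2>0$. It
therefore gives an equivariant isomorphism
\[
b:E_+=\Lambda^{\mathrm{even}}U\otimes E\longrightarrow
E_-=\Lambda^{\mathrm{odd}}U\otimes E.
\]
Consider the cylinder $X=Y\times[0,1]$, with $\partial X=Y\sqcup(-Y)$, and let
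$\mE$ be the pull-back of $E_+$. Choose an invariant metric and Hermitian
connection on $\mE$ which are those of $E_+$ near $Y$, and those of $E_-$,
transported by $b$, near $-Y$. We have $A(X)=A(Y)$ and $X^{S^1}=\emptyset$. So
for $g\notin A(Y)$, formula \eqref{eq:Don} reads
\[
\ind_g(X,\mE)+\bar\eta_g(Y,E_+)+\bar\eta_g(-Y,E_-)=0.
\]
Let $D_-$ be the Dirac operator on $\mS_Y\otimes E_-$. By \eqref{eq:rules}, we
obtain
\begin{align}\label{eq:free}
\prod_{j=1}^d(1-g^{n_j})\cdot\bar\eta_g(Y,E)
=-\ind_g(X,\mE)-\tr|_{\Ker D_-}[g].
\end{align}
The right-hand side is the character of a virtual representation that does not
depend on $g$.
\end{proof}

\subsection{Main result}\label{s32}

We return to an arbitrary action, with $A=A(Y)$. With $C_{\alpha,\mN}$ as in
\eqref{eq:contribution}, the left-hand side of \eqref{eq:main} is
\begin{align}\label{eq:Q}
Q_{\mN}(g)=\bar\eta_g(Y,E)-\sum_\alpha C_{\alpha,\mN}(g),
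\qquad g\in S^1\setminus A.
\end{align}

\begin{thm}\label{thm:precise}
There is an integer $k\geq1$, independent of the metrics and connections, such
that for all $\mN,\mN'$ satisfying \eqref{eq:bound} and all $\alpha$,
\begin{align}\label{eq:precise}
k\,Q_{\mN}\in\mR_A,\qquad
k\,\big(C_{\alpha,\mN'}-C_{\alpha,\mN}\big)\in\mR_A.
\end{align}
In particular, $Q_{\mN}$ and $C_{\alpha,\mN'}-C_{\alpha,\mN}$ are quotients of
polynomials with integral coefficients whose denominators have no zero on
$S^1\setminus A$.
\end{thm}

\begin{rem}\label{rem:N0}
For $\mN'>\mN>\mN_0$, the last sentence is the precise form of the main theorem
stated in \cite[\S3.3]{LM20}. By its definition there,
\[
\mN_0\geq r^2\big((m+1)(2m+1)r^2-1\big)
\]
whenever $m=\dim F_\alpha$ and $r$ is the rank of a summand $N_v$ of
$N_\alpha$. For $r\geq1$ this is at least $2m^2+3m$, so $\mN>\mN_0$ implies
\eqref{eq:bound}.
\end{rem}

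\subsection{A proof of Theorems \ref{thm:main} and \ref{thm:precise}}
\label{s33}

Take $k$, $X$, $\mE$, $Y'$ and $Z_\alpha$ from Proposition \ref{prop:bordism}.
Choose geometric data on $X$ extending the given data on $kY$, and give $Y'$
and $Z_\alpha$ the induced data. Let $g\in S^1\setminus A$. Since $A(X)=A$,
Donnelly's formula \eqref{eq:Don} applies and gives
\begin{align}\label{eq:step1}
\ind_g(X,\mE)+k\,\bar\eta_g(Y,E)+\bar\eta_g(Y',\mE)
=\sum_\alpha\int_{Z_\alpha}\td(Z_\alpha)\,\omega_g.
\end{align}

All components of $Z_\alpha$ have the type of $F_\alpha$. So
\eqref{eq:expand} gives a single expansion
$\sum_lc_{\alpha,l}(g)V_{\alpha,l}$ on $Z_\alpha$, with
$c_{\alpha,l}\in\mR_A$. By the end of Section \ref{s11}, it restricts on each
copy of $F_\alpha$ to the expansion used in \eqref{eq:contribution}, with the
same metrics and connections. By \eqref{eq:bound}, either $N_\alpha=0$ or
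$\dim Z_\alpha=\dim F_\alpha+1\leq2\mN$. We apply Lemma \ref{lem:ch}, and then
\eqref{eq:APS} to each pair $(Z_\alpha,V_{\alpha,l})$:
\begin{align}\label{eq:step2}
\begin{split}
\int_{Z_\alpha}\td(Z_\alpha)\,\omega_g
&=\sum_lc_{\alpha,l}(g)\int_{Z_\alpha}\td(Z_\alpha)\ch(V_{\alpha,l})\\
&=k\,C_{\alpha,\mN}(g)+\sum_lc_{\alpha,l}(g)\ind(Z_\alpha,V_{\alpha,l}).
\end{split}
\end{align}
The left-hand side does not depend on $\mN$, and the last sum belongs to
$\mR_A$. This proves the second statement of \eqref{eq:precise}.

Substituting \eqref{eq:step2} in \eqref{eq:step1}, we get for every
$g\in S^1\setminus A$,
\begin{align}\label{eq:final}
k\,Q_{\mN}(g)=\sum_{\alpha,l}c_{\alpha,l}(g)\ind(Z_\alpha,V_{\alpha,l})
-\ind_g(X,\mE)-\bar\eta_g(Y',\mE).
\end{align}
The first term on the right belongs to $\mR_A$, and the second is a character.
The third belongs to $\mR_A$ by Proposition \ref{prop:free}, since $Y'$ has no
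fixed point and $A(Y')\subset A(X)=A$. This proves Theorem \ref{thm:precise},
and with it Theorem \ref{thm:main}. \qed

\begin{eg}
We check the formula in a case which also shows that \eqref{eq:bound} cannot be
relaxed when $\dim F=1$. Let $\Gamma=\R/2\pi\Z$, with Dirac operator
$-i\partial_\theta$. Let $H$ be the trivial line bundle on $\Gamma$ with
connection $d+ia\,d\theta$, where $a$ is irrational. The operator twisted by
$H^j$ has spectrum $\Z+ja$, so
$\bar\eta(\Gamma,H^j)\equiv\frac12-ja$ modulo $\Z$.

Let $Y=\mathbb P(H\oplus\C)$, where $S^1$ acts on $H$ with weight $1$. We use
the locally product metric, the spin$^c$ structure given by the complex
structure of the fibres, and $E=\C$. The kernel of the fibrewise Dirac
operator consists of the constants. On its orthogonal complement, $D$ is
invertible and its spectrum is equivariantly symmetric. Hence
$\bar\eta_g(Y,E)=\frac12$.

There are two fixed circles, both with $N=N_1=H$. The zero section $F_0$ is
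$\Gamma$, with $w=0$. The section at infinity $F_\infty$ is $-\Gamma$, with
spinor bundle $H^{-1}$ and $w=-1$. Since $P_1(N^*)=1-H^{-1}$, we find modulo
rational functions with rational coefficients
\[
C_{0,1}\equiv\frac{1}{1-g^{-1}}\cdot\frac{-a}{1-g},\qquad
C_{\infty,1}\equiv\frac{g^{-1}}{1-g^{-1}}\Big(-a+\frac{a}{1-g}\Big).
\]
These two expressions add up to $0$, as Theorem \ref{thm:main} predicts. For
$\mN=0$ the terms containing $(1-g)^{-1}$ are absent. Then
$Q_0\equiv a/(g-1)$, which is not a quotient of integral polynomials.
\end{eg}

\begin{thebibliography}{99}

\bibitem{APS1}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer,
\emph{Spectral asymmetry and Riemannian geometry. I},
Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{APS2}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer,
\emph{Spectral asymmetry and Riemannian geometry. II},
Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 405--432.

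\bibitem{AS68}
M.~F. Atiyah and G.~B. Segal,
\emph{The index of elliptic operators. II},
Ann. of Math. (2) \textbf{87} (1968), 531--545.

\bibitem{BGV}
N.~Berline, E.~Getzler and M.~Vergne,
\emph{Heat kernels and Dirac operators}, Springer, Berlin, 2004.

\bibitem{BF86}
J.-M. Bismut and D.~S. Freed,
\emph{The analysis of elliptic families. II},
Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem{BZ93}
J.-M. Bismut and W.~Zhang,
\emph{Real embeddings and eta invariants},
Math. Ann. \textbf{295} (1993), 661--684.

\bibitem{Br72}
G.~E. Bredon,
\emph{Introduction to compact transformation groups},
Academic Press, New York, 1972.

\bibitem{CS85}
J.~Cheeger and J.~Simons,
\emph{Differential characters and geometric invariants},
Lecture Notes in Math. 1167, Springer, Berlin, 1985, 50--80.

\bibitem{CF64}
P.~E. Conner and E.~E. Floyd,
\emph{Differentiable periodic maps}, Springer, Berlin, 1964.

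\bibitem{Don78}
H.~Donnelly,
\emph{Eta invariants for $G$-spaces},
Indiana Univ. Math. J. \textbf{27} (1978), 889--918.

\bibitem{FXZ09}
H.~Feng, G.~Xu and W.~Zhang,
\emph{Real embeddings, $\eta$-invariant and Chern--Simons current},
Pure Appl. Math. Q. \textbf{5} (2009), 1113--1137.

\bibitem{Go00}
S.~Goette,
\emph{Equivariant $\eta$-invariants and $\eta$-forms},
J. Reine Angew. Math. \textbf{526} (2000), 181--236.

\bibitem{Go12}
S.~Goette,
\emph{Computations and applications of $\eta$ invariants},
arXiv:1011.4766.

\bibitem{HT72}
A.~Hattori and H.~Taniguchi,
\emph{Smooth $S^1$-action and bordism},
J. Math. Soc. Japan \textbf{24} (1972), 701--731.

\bibitem{LaMi89}
H.~B. Lawson and M.-L. Michelsohn,
\emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Liu19}
B.~Liu,
\emph{Real embedding and equivariant eta forms},
Math. Z. \textbf{292} (2019), 849--878.

\bibitem{LM20}
B.~Liu and X.~Ma,
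\emph{Differential $K$-theory and localization formula for $\eta$-invariants},
Invent. Math. \textbf{222} (2020), 545--613; arXiv:1808.03428.

\bibitem{LM22}
B.~Liu and X.~Ma,
\emph{Comparison of two equivariant $\eta$-forms},
Adv. Math. \textbf{404} (2022), Paper No.~108163, 76~pp.

\bibitem{LM26}
B.~Liu and X.~Ma,
\emph{Localization formula for Bismut--Cheeger $\eta$-forms},
arXiv:2611.39671.

\bibitem{Se68}
G.~Segal,
\emph{Equivariant $K$-theory},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 129--151.

\bibitem{St68}
R.~E. Stong,
\emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem{Th54}
R.~Thom,
\emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables},
Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Wi20}
M.~Wiemeler,
\emph{$S^1$-equivariant bordism, invariant metrics of positive scalar
curvature, and rigidity of elliptic genera},
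J. Topol. Anal. \textbf{12} (2020), no.~4; arXiv:1506.04073.

\bibitem{Zh90}
W.~Zhang,
\emph{A note on equivariant eta invariants},
Proc. Amer. Math. Soc. \textbf{108} (1990), 1121--1129.

\end{thebibliography}

\end{document}
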